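\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}
\title{A sharp criterion for wavepacket preservation over long times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider semilinear dispersive systems in $\R^d$ whose initial data are finite sums of wavepackets. The packets have extension $1/\beta$, and the linear part exceeds the nonlinearity by a factor $1/\varrho$. Babin and Figotin showed that such a sum keeps its form on a fixed time interval if its spectrum is resonance invariant. We first remove the conditions on band crossings from this theorem. We then treat quadratic nonlinearities and localized packets with $\beta=\varrho$, allowing unstable three-wave resonances that are transversal and separated. If an explicit family of Zakharov--Shabat problems has no eigenvalue in the closed right half-plane, preservation and the Nonlinear Schr\"odinger approximation hold on an interval longer by the factor $1/\varrho$. If it has an eigenvalue in the open half-plane, both fail within time $O(\log(1/\varrho))$. A resonance matters only if its two waves leave the packet in opposite directions. For a positive envelope the threshold is then a normalized area of $\pi/2$.
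\end{abstract}

\section{Introduction}

This paper asks how long a finite system of wavepackets keeps its form in a dispersive nonlinear medium. Following Babin and Figotin \cite{BF}, we describe the medium by
\begin{equation}\label{main}
\partial_\tau U=-\frac{i}{\varrho}L(-i\nabla)U+F(U),\qquad U|_{\tau=0}=h,\qquad r\in\R^d .
\end{equation}
Here $U\in\mathbb C^{2J}$, the symbol $L(k)$ is Hermitian, and $\varrho>0$ is small. The nonlinearity $F$ is a translation invariant polynomial with terms of degree at least two. Precise assumptions are in Section~\ref{cond}.

We label modes by points of the \emph{characteristic set} $\Sigma\subset\R^{d+1}$. This is the closure of the set of $\xi=(k,\omega)$ such that $\omega$ is an eigenvalue of $L(k)$. A multi-wavepacket is concentrated near a finite set $S\subset\Sigma$, its spectrum. Fix $\kappa_0>0$ below half of every gap between distinct eigenvalues of $L(k_*)$, $(k_*,\omega_*)\in S$. Let $\Pi_\alpha$ project onto the modes in
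\[
\mathcal O_\alpha=\{(k,\omega)\in\Sigma:\ |k-k_*|\le\alpha,\ |\omega-\omega_*|\le\kappa_0\text{ for some }(k_*,\omega_*)\in S\}.
\]
In the terms of \cite{BF}, $h$ is a \emph{multi-wavepacket of degree $s$} if $\|\hat h\|_{L^1}\le C$ and $\|(I-\Pi_{\beta^{1-\epsilon}})\hat h\|_{L^1}\le C\beta^s$, where $0<\epsilon<1$ is fixed and $\beta$ is small.

\begin{definition}[resonance invariance]
The set $S$ is \emph{resonance invariant} if, for each degree $m$ occurring in $F$, every sum of $m$ points of $S$ that lies in $\Sigma$ belongs to $S$.
\end{definition}

The main result of \cite{BF} (Theorems 3 and 5) concerns resonance invariant spectra for which the wavevectors of these sums avoid all band crossings. It is the estimate
\begin{equation}\label{old}
\|(I-\Pi_{\beta^{1-\epsilon}})\hat U(\tau)\|_{L^1}\le C(\varrho+\beta^s),\qquad 0\le\tau\le\tau_*,
\end{equation}
with $\tau_*$ independent of $\varrho$ and $\beta$. Related estimates on the same time scale are in \cite{BF2,CDS,CL}. Our first theorem dispenses with the condition on band crossings, and with smoothness.

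\begin{theorem}[preservation at band crossings]\label{short}
Let Condition~\ref{c1} hold, let $S$ be resonance invariant, and let $L$ be continuous at the wavevectors of $S$. Given $R_0,\tau_*>0$ and $n\ge1$, there are $C,\alpha_*>0$ such that every solution with $\|\hat U(\tau)\|_{L^1}\le R_0$ on $[0,\tau_*]$ satisfies there
\[
\|(I-\Pi_\alpha)\hat U(\tau)\|_{L^1}\le C\big[\varrho+\|(I-\Pi_{\alpha_0})\hat h\|_{L^1}+(\alpha_0/\alpha)^n\big],\qquad 0<\alpha_0\le\alpha\le\alpha_*.
\]
\end{theorem}

Taking $\alpha_0=\beta^{1-\epsilon}$, $\alpha=\beta^{1-\epsilon'}$ and $n$ large gives (\ref{old}) with any $\epsilon'\in(\epsilon,1)$ in place of $\epsilon$. Some enlargement of the cutoff is necessary, see Section~\ref{radius}.

Our main concern is the length of the time interval. Consider the small data problem $\partial_tV=-iLV+\sum_{m\ge2}F^{(m)}(V)$, $V(0)=\varrho h$, with $F^{(m)}$ homogeneous of degree $m$. The substitution $V=\varrho U$, $\tau=\varrho t$ gives (\ref{main}) with
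\begin{equation}\label{Fq}
F=F^{(2)}+\varrho F^{(3)}+\varrho^2F^{(4)}+\cdots\qquad\text{(a finite sum)}.
\end{equation}
For such $F$, estimate (\ref{old}) reaches $t=\tau_*/\varrho$. Typically no sum of two points of $S$ lies in $\Sigma$, and then the evolution up to that time is essentially linear. The nonlinearity acts on the envelopes only at $t\sim\varrho^{-2}$, where it balances dispersion if $\beta=\varrho$.

From now on we assume (\ref{Fq}) and $\beta=\varrho$, except in Sections \ref{radius} and \ref{integ}. Any other fixed ratio $\varrho/\beta$ can be absorbed in the envelopes. Let $S=\{\pm\xi_1,\dots,\pm\xi_N\}$, $\xi_l=(k_l,\omega_l)$, and let $c_l$ be the group velocity at $\xi_l$. For $\lambda=(l,\zeta)$, $\zeta=\pm$, put $\xi_\lambda=(k_\lambda,\omega_\lambda)=\zeta\xi_l$ and fix a corresponding eigenvector $g_\lambda$. In the variable $x=\varrho r$ the expected solution is
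\begin{equation}\label{U0}
U_0=\sum_\lambda U_\lambda g_\lambda,\qquad U_\lambda=e^{i(k_\lambda\cdot x-\omega_\lambda\tau)/\varrho}A_\lambda(x-c_l\tau,\varrho\tau).
\end{equation}
The envelopes $A_\lambda(x,T)$ are Schwartz class solutions of the Nonlinear Schr\"odinger (NLS) systems
\begin{equation}\label{nls}
\partial_TA_{l,\zeta}=\tfrac{i\zeta}{2}\nabla\cdot\omega''(k_l)\nabla A_{l,\zeta}+Q_{l,\zeta}A_{l,\zeta}^2A_{l,-\zeta},
\end{equation}
whose constants $Q_\lambda$ are determined in Section~\ref{env}. Such solutions exist locally in $T$ for all Schwartz data.

The obstacle is a kind of resonance that resonance invariance does not detect. A \emph{resonance of the $l$-th packet} is a point $\xi\in\Sigma$ with $\xi+\xi_l\in\Sigma$. In the frame of the packet, small waves at $\xi+\xi_l$ and $\xi$ with amplitudes $a$ and $b$ formally obey
\[
(\partial_\tau+v_1\cdot\nabla)a=pA_{l,+}b,\qquad(\partial_\tau+v_2\cdot\nabla)b=qA_{l,-}a .
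\]
Here $v_1,v_2$ are their group velocities minus $c_l$, and $p,q$ are given by (\ref{pq}). For a constant envelope with $A_{l,-}=\bar A_{l,+}$ and $pq>0$ the waves grow exponentially, and the resonance is called \emph{unstable}. A localized envelope amplifies them only while they are inside it.

\begin{definition}[growth rate]\label{rate}
A resonance is \emph{backscattering} if $v_1=|v_1|e$ and $v_2=-|v_2|e$ for a unit vector $e$. For such a resonance and a line $x_\perp+ye$, $x_\perp\perp e$, a number $z$ with $\re z\ge0$ is an \emph{eigenvalue at time $T$} if the Zakharov--Shabat system
\begin{equation}\label{zs}
\begin{aligned}
(z+|v_1|\partial_y)a&=pA_{l,+}(x_\perp+ye,T)\,b,\\
(z-|v_2|\partial_y)b&=qA_{l,-}(x_\perp+ye,T)\,a
\end{aligned}
\end{equation}
has a nonzero bounded solution with $a(-\infty)=b(+\infty)=0$. We write $\Gamma(T)$ for the supremum of $\re z$ over all packets, backscattering resonances, lines and eigenvalues. If there is no eigenvalue, $\Gamma(T)=-\infty$.
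\end{definition}

Errors are measured in the norm $Y$ defined in (\ref{Y}). It dominates $\|\hat U\|_{L^1}$, and $\|U_0\|_Y=O(1)$.

\begin{theorem}[long-time preservation]\label{long}
Let Conditions \ref{c1}--\ref{c3} hold.

(a) If $\Gamma(0)=-\infty$, there are $\tau_*,\delta_0,C>0$ such that for $\varrho\le\delta\le\delta_0$ and $\|h-U_0(0)\|_Y\le\delta$ the solution of (\ref{main}) exists and satisfies
\[
\|U(\tau)-U_0(\tau)\|_Y\le C\delta\qquad\text{for }0\le\tau\le\tau_*/\delta .
\]

(b) Let $N=1$, let $4\xi_1\notin\Sigma$, and let $\pm4k_1$ be regular. Suppose that the envelopes exist and $\Gamma(T)=-\infty$ on $[0,T_0]$. Then there are data $h_\varrho=U_0(0)+O_Y(\varrho)$ such that $\|h-h_\varrho\|_Y=o(\varrho)$ implies $\|U-U_0\|_Y\le C\varrho$ on all of $[0,T_0/\varrho]$, for small $\varrho$.
\end{theorem}

We have $\|(I-\Pi_{\beta^{1-\epsilon}})\hat U_0\|_{L^1}\le C\varrho$. So for data with a tail $O_Y(\beta^s)$, part (a) gives the bound (\ref{old}) on the interval
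\[
0\le\tau\le\frac{\tau_*}{\varrho+\beta^s}\qquad\text{instead of}\qquad0\le\tau\le\tau_* .
\]
For $s\ge1$ this means $t\le\tau_*/\varrho^2$. Without backscattering resonances the hypothesis on $\Gamma$ holds for envelopes of any size, however many unstable resonances there are.

The hypothesis is also necessary, apart from the marginal case $\Gamma(0)=0$. Write $\Res\tilde U=\partial_\tau\tilde U+i\varrho^{-1}L\tilde U-F(\tilde U)$.

\begin{theorem}[breakdown]\label{break}
Let Conditions \ref{c1}--\ref{c3} hold and let $\Gamma=\Gamma(0)>0$. Let $0<s<M$ and $\tau_1=(2s/\Gamma)\log(1/\varrho)$. Suppose that
\[
\sup_{[0,\tau_1]}\|\tilde U-U_0\|_Y=O(\varrho),\qquad\int_0^{\tau_1}\|\Res\tilde U\|_Y\,d\tau=O(\varrho^M).
\]
Then there are $c_0,\alpha>0$ such that, for all small $\varrho$, some $h$ with $\|h-\tilde U(0)\|_Y\le\varrho^s$ generates a solution with $\|(I-\Pi_\alpha)\hat U(\tau)\|_{L^1}\ge c_0$ at a time $\tau\le\tau_1$.
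\end{theorem}

By Lemma~\ref{app}, such a $\tilde U$ always exists with $M=1$, so the conclusion of Theorem~\ref{long}(a) fails. For one packet whose harmonics are regular and nonresonant, it exists for every $M$. Any exact solution that stays $O(\varrho)$-close to $U_0$ also qualifies for every $M$, and is therefore destroyed by perturbations of arbitrarily high order in $\varrho$.

Condition~\ref{c3}(iv) asks that different resonances do not share a mode. For $d\ge2$ this is a real restriction. It can be dropped when $\varrho/\beta$ is a small constant.

\begin{theorem}[overlapping resonances]\label{small}
Let Conditions \ref{c1}--\ref{c3} hold, except possibly \ref{c3}(iv). Given Schwartz functions $A^0_\lambda$, there is $\theta_0>0$ such that the conclusion of Theorem~\ref{long}(a) holds for the initial envelopes $\theta A_\lambda^0$, $0<\theta\le\theta_0$.
\end{theorem}

Earlier work on the time scale $t\sim\varrho^{-2}$ begins with Kalyakin \cite{Kal}, who justified the NLS approximation in the absence of nontrivial resonances. Schneider \cite{S05} treated stable resonances, and D\"ull \cite{Du} extended this to water waves with surface tension. Unstable resonances were admitted for analytic envelopes in \cite{S98,DHSZ}. They were shown to make the approximation fail in spatially periodic problems \cite{S05,SSZ}. Haas and Schneider \cite{HS} obtained failure without periodicity for the $N$-wave approximation. Masmoudi and Nakanishi \cite{MN} proved existence on the NLS time scale for a gravity-capillary model by a different method. Lu and Texier \cite{LT} showed that the sign of $pq$ decides stability when $\varrho=\beta^{1/2}$, a regime in which growth is much faster than transport.

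The expectation that different group velocities may stop the growth for localized packets is not ours; we know it from Schneider's work. To our knowledge it had not been proved, and no criterion was known. The role of (\ref{zs}) in the three-wave equations is classical \cite{KRB}. The new step is to derive the criterion, in both directions, for the full dispersive system. The proof uses transparency in the sense of \cite{JMR}, Kato's smooth perturbations \cite{Kato}, and the instability bootstrap of Guo and Strauss \cite{GS}. We do not settle the marginal case, overlapping resonances for large envelopes, or the limit $\varrho/\beta\to0$.

Section 2 evaluates the criterion in examples, and Section 3 lists the assumptions. Theorem~\ref{short} is proved in Section 4. Section 5 constructs approximate solutions. Section 6 reduces the error equation to two-wave systems, which are estimated in Section 7. Section 8 completes the proofs.

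\section{Preliminary discussion and examples}

\subsection{The cutoff radius}\label{radius}

Take $L=\operatorname{diag}(1,-1)$, $F_\pm=U_\pm^2U_\mp$ and $S=\{\pm(k_*,1)\}$, which is resonance invariant. Let $h_\pm=e^{\pm ik_*\cdot r}\Phi(\beta^{1-\epsilon}r)$, where $\hat\Phi\ge0$ is smooth, even, and has the unit ball as its support. These data have no tail. The envelope at time $\tau$ is $\Phi(1-2\tau\Phi^2)^{-1/2}=\Phi+\tau\Phi^3+\cdots$, and every term has a nonnegative Fourier transform. The left side of (\ref{old}) is therefore bounded below independently of $\varrho$ and $\beta$. Thus (\ref{old}), stated in the first arXiv version of \cite{BF} with the same $\epsilon$ as for the data, needs the adjustment made in Theorem~\ref{short}.

\subsection{The area of a wavepacket}

Put $\mu_1=|v_1|$ and $\mu_2=-|v_2|$. Let $P_1=pA_{l,+}$ and $P_2=qA_{l,-}$, restricted to a line. Eigenfunctions $u=(a,b)$ of (\ref{zs}) are exactly the nonzero bounded solutions of
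\begin{equation}\label{BS}
u=G_zPu,\qquad Pu=(P_1b,P_2a),\qquad G_z=\operatorname{diag}(G_1,G_2),
\end{equation}
where
\[
G_1f=\frac1{\mu_1}\int_{-\infty}^ye^{-z(y-y')/\mu_1}f(y')\,dy',\qquad
G_2f=\frac1{|\mu_2|}\int_y^\infty e^{-z(y'-y)/|\mu_2|}f(y')\,dy'.
\]
The following facts are known for Zakharov--Shabat systems, see Klaus and Shaw \cite{KS}. We include the short proofs.

\begin{proposition}[area threshold]\label{area}
Let $A_{l,+}=A$, $A_{l,-}=\bar A$, and
\[
\mathcal A=\Big(\frac{|pq|}{|v_1||v_2|}\Big)^{1/2}\int_\R|A(x_\perp+ye)|\,dy .
\]
If $\mathcal A<\pi/2$, then (\ref{zs}) has no eigenvalue. If $pq>0$, $A\ge0$ on the line and $\mathcal A>\pi/2$, then it has a positive eigenvalue.
\end{proposition}

\begin{proof}
The case $pq=0$ is trivial. Otherwise, multiplying $b$ by a constant, we arrange $|p|/\mu_1=|q|/|\mu_2|$, with $p,q>0$ if $pq>0$. Let $\phi(y)$ be the part of $\mathcal A$ accumulated on $(-\infty,y]$. By (\ref{BS}),
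\[
|a|\le I_1=\int_{-\infty}^y|b|\,d\phi,\qquad|b|\le I_2=\int_y^\infty|a|\,d\phi .
\]
If $\mathcal A<\pi/2$, then $I_1\cos\phi-I_2\sin\phi$ is nonincreasing and vanishes at $-\infty$. Hence $I_1(\infty)\cos\mathcal A\le0$, and $a=b=0$.

In the second case, for $z\ge0$ the operator $G_1P_1G_2P_2$ on $L^2(d\phi)$ is Hilbert--Schmidt with a nonnegative kernel. It is continuous in $z$ and tends to zero as $z\to\infty$. At $z=0$ it has the eigenfunction $\sin(\pi\phi/2\mathcal A)$ with eigenvalue $(2\mathcal A/\pi)^2>1$. So its spectral radius equals $1$ for some $z>0$, and the Krein--Rutman theorem gives a solution of (\ref{BS}).
\end{proof}

\subsection{Coupled Klein--Gordon equations}

Let $m_2>2m_1>0$, and consider in any dimension
\[
(\partial_t^2-\Delta+m_1^2)V_1=2V_1V_2,\qquad(\partial_t^2-\Delta+m_2^2)V_2=V_1^2+V_2^2 .
\]
Put $E_j(k)=(m_j^2+|k|^2)^{1/2}$. The variables $V_j\pm iE_j(-i\nabla)^{-1}\partial_tV_j$ give a system of our form with eigenvalues $\pm E_1,\pm E_2$. Take the packet at rest $V_2\approx\varrho A(\varrho r,\varrho^2t)e^{-im_2t}+\text{c.c.}$, so that $\xi_1=(0,m_2)$.

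Two eigenvalues differ by $m_2$ only if $2E_1=m_2$. The resonances therefore form the sphere $\omega=-m_2/2$, $|k|=k_r=(m_2^2/4-m_1^2)^{1/2}$. The set $\Sigma$ is asymptotic to the light cone and contains no $j\xi_1$ with $j\ne\pm1$, so all our conditions hold. Substitution gives $v_1=-v_2=2k/m_2$ and $pq=4/m_2^2$. Every resonance is unstable and backscattering, and $\mathcal A=k_r^{-1}\int|A|\,dy$.

The packet is thus preserved up to $t\sim\varrho^{-2}$ if
\[
\sup_{\text{lines}}\int|A(\cdot,0)|\,dy<\frac\pi4\sqrt{m_2^2-4m_1^2}.
\]
For $A(\cdot,0)\ge0$ and the opposite strict inequality, it breaks down by $t\sim\varrho^{-1}\log(1/\varrho)$ in the sense of Theorem~\ref{break}.

\section{Conditions and definitions}\label{cond}

\subsection{Linear and nonlinear parts}

\begin{condition}[the system]\label{c1}
The Hermitian matrix $L(k)$ is measurable. The term of degree $m$ in $F$ comes from a symmetric $m$-linear operator with Fourier transform
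\[
(2\pi)^{-(m-1)d}\int_{k^1+\dots+k^m=k}\chi^{(m)}(k^1,\dots,k^m)[\hat U_1(k^1),\dots,\hat U_m(k^m)],
\]
where $\chi^{(m)}$ is bounded and measurable.
\end{condition}

We choose measurable orthonormal eigenvectors $g(\xi)$, counting multiplicities, and write $\hat U(\xi)=\langle\hat U(k),g(\xi)\rangle$. The long-time results use the following regularity, which is also assumed in \cite{BF}.

\begin{condition}[regularity]\label{c2}
The symbol $L$ is polynomially bounded, and $\Sigma=-\Sigma$. There is an open set of full measure of \emph{regular} wavevectors on which $L$ is smooth and has simple eigenvalues. Each $\chi^{(m)}$ is smooth where its arguments and their sum are regular.
\end{condition}

\subsection{Carriers and resonances}

Let $\mathcal D_l=\{\xi\in\Sigma:\xi+\xi_l\in\Sigma\}$ and $\mathcal D_l^*=\mathcal D_l\cup(\mathcal D_l+\xi_l)$.

\begin{condition}[the spectrum]\label{c3}\leavevmode
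\begin{itemize}
\item[(i)] No point $\xi_\lambda+\xi_{\lambda'}$ or $3\xi_l$ lies in $\Sigma$. All sums of two or three $k_\lambda$ are regular. The $c_l$ are distinct.
\item[(ii)] The distance from $\xi\pm\xi_l$ to $\Sigma$ is bounded below for all sufficiently large $\xi\in\Sigma$.
\item[(iii)] The points of $\mathcal D_l^*$ have regular wavevectors, and their group velocities differ from $c_l$.
\item[(iv)] The $2N$ sets $\mathcal D_l$, $\mathcal D_l+\xi_l$ are pairwise disjoint.
\end{itemize}
\end{condition}

For quadratic $F$, the requirement $\xi_\lambda+\xi_{\lambda'}\notin\Sigma$ is the universal resonance invariance of \cite{BF}. By (ii) the sets $\mathcal D_l$ are compact, and by (i) they do not meet $S$. Put
\[
B_\lambda(\xi,\xi')=2\big\langle\chi^{(2)}(k-k',k')[g_\lambda,g(\xi')],\,g(\xi)\big\rangle .
\]
The coupling coefficients of a resonance $\xi\in\mathcal D_l$ are
\begin{equation}\label{pq}
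p=B_{l,+}(\xi+\xi_l,\xi),\qquad q=B_{l,-}(\xi,\xi+\xi_l).
\end{equation}
The product $pq$ and the eigenvalues of (\ref{zs}) do not depend on the phases of $g$. Near a regular point we always choose $g$ smooth, which changes no norm.

\subsection{The function space}

Let $\eta=k/\varrho$ be the variable dual to $x$, and let $D=-i\nabla_x$. Except in Section~\ref{integ}, Fourier transforms from here on are taken in $x$; this does not change their $L^1$ norms. We use the modulation space $Y=M^{2,1}$, with norm
\begin{equation}\label{Y}
\|f\|_Y=\sum_{j\in\mathbb Z^d}\|\hat f\|_{L^2(j+[0,1)^d)} .
\end{equation}
Clearly $\|\hat f\|_{L^1}\le\|f\|_Y\le C\|f\|_{H^{d+1}}$. The norm is monotone in $|\hat f|$, and a translation of $\hat f$ increases it by a factor of at most $2^d$. Hence
\begin{equation}\label{alg}
|\hat f_3|\le|\hat f_1|*|\hat f_2|\quad\Longrightarrow\quad\|f_3\|_Y\le2^d\|\hat f_1\|_{L^1}\|f_2\|_Y .
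\end{equation}
The linear flow is isometric on $Y$, and the $F^{(m)}$ are bounded uniformly in $\varrho$. So (\ref{main}) has a unique solution in $Y$, in the integrated sense, which continues as long as its norm stays bounded.

\section{Integrated evolution equation}\label{integ}

\begin{proof}[Proof of Theorem~\ref{short}]
Let $\hat u(\xi,\tau)=e^{i\omega\tau/\varrho}\hat U(\xi,\tau)$. Then $\|\partial_\tau\hat u\|_{L^1}\le C$, and $\hat u-\hat h$ is a finite sum of terms
\begin{equation}\label{osc}
\int_0^\tau\int_{k^1+\dots+k^m=k}e^{i\phi\tau'/\varrho}\,\chi\,\prod_j\hat u(\xi^j,\tau'),\qquad\phi=\omega-\sum_j\omega^j,
\end{equation}
with bounded $\chi$. Put $w(\xi)=(|k-k_*|/\alpha)^n$ on the part of $\mathcal O_\alpha$ around $(k_*,\omega_*)$, and $w=1$ on the rest of $\Sigma$.

Choose $\kappa>0$ so that $2\kappa$ is smaller than $\kappa_0$ and than the distance to $\Sigma$ of each of the finitely many $m$-fold sums from $S$ that are not in $\Sigma$. We claim that, for small $\alpha$,
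\begin{equation}\label{w}
w(\xi)\le m^n\sum_jw(\xi^j)\qquad\text{if }|\phi|\le\kappa .
\end{equation}
This is trivial if some $\xi^j\notin\mathcal O_\alpha$. Otherwise, by continuity of $L$, each $\xi^j$ is within $o(1)$ of a point $\xi^j_*\in S$ as $\alpha\to0$. So $\xi$ is within $2\kappa$ of $\xi_*=\sum\xi_*^j$. Then $\xi_*\in\Sigma$, and resonance invariance gives $\xi_*\in S$. Hence $w(\xi)\le(|k-k_*|/\alpha)^n$, and (\ref{w}) follows from $|k-k_*|\le\sum|k^j-k_*^j|$.

Multiply (\ref{osc}) by $w$ and integrate in $k$. By (\ref{w}), the region $|\phi|\le\kappa$ contributes at most $C\int_0^\tau\|w\hat u\|_{L^1}d\tau'$. In the region $|\phi|>\kappa$, an integration by parts in $\tau'$ gives $C\varrho$. Gronwall's inequality yields $\|w\hat u\|_{L^1}\le C(\varrho+\|w\hat h\|_{L^1})$. Finally, $w=1$ outside $\mathcal O_\alpha$, $w\le1$ everywhere, and $w\le(\alpha_0/\alpha)^n$ on $\mathcal O_{\alpha_0}$.
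\end{proof}

\section{Envelope equations}\label{env}

The expansion for one packet is classical \cite{Kal,SU}. It involves only the harmonics of the carrier, so the resonances play no role in it.

\begin{lemma}[approximate solutions]\label{app}
Let the envelopes exist on $[0,T_0]$. There is $\tilde U$ with $\|\tilde U-U_0\|_Y\le C\varrho$ on $[0,T_0/\varrho]$ and
\[
\int_0^{T_0/\varrho}\|\Res\tilde U\|_Y\,d\tau\le C\varrho .
\]
Suppose that $N=1$, $M\ge2$, and that $j\xi_1\notin\Sigma$ and $jk_1$ is regular for $2\le|j|\le M+1$. Then one can achieve $\|\Res\tilde U\|_Y\le C\varrho^M$.
\end{lemma}

\begin{proof}
For $N=1$ we seek $\tilde U=\sum_je^{ij(k_1\cdot x-\omega_1\tau)/\varrho}W_j(x-c_1\tau,\varrho\tau)$. The equations are
\begin{equation}\label{prof}
i\big[L(jk_1+\varrho D)-j\omega_1-\varrho c_1\cdot D\big]W_j+\varrho^2\partial_TW_j=\sum_m\varrho^{m-1}F_j^{(m)}(W),
\end{equation}
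where $F^{(m)}_j$ collects the $j$-th harmonic. Expand all symbols and unknowns in powers of $\varrho$. For $j=\zeta=\pm1$ write $W_\zeta=g(\zeta k_1+\varrho D)\sum_n\varrho^nA_\zeta^{(n)}+W_\zeta^\perp$. Here $g$ is a smooth eigenvector extending $g_{1,\zeta}$, and $W_\zeta^\perp$ lies in the other bands.

Let $W'$ stand for the $W_\zeta^\perp$ and the $W_j$ with $j\ne\pm1$. In their equations the bracket is invertible at $\varrho=0$, and the right side has a factor $\varrho$. So $W'$ has no constant term, and its coefficient of $\varrho^n$ is a differential polynomial in $A^{(0)},\dots,A^{(n-1)}$. By induction this coefficient vanishes for $|j|>n+1$.

In the component along $g$, the bracket is $O(\varrho^2)$ by the definition of $c_1$. So is the right side, because each term of $F_\zeta^{(2)}$ contains some $W_j$ with $j\ne\pm1$. Order $\varrho^2$ gives (\ref{nls}) for $A^{(0)}$ and defines $Q_{1,\zeta}$. Order $\varrho^{n+2}$ gives the linearization of (\ref{nls}) for $A^{(n)}$, with a Schwartz source built from the earlier coefficients. We solve it in the Schwartz class with zero data.

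Set $A^{(n)}=0$ for $n>M-2$ and truncate all series after order $M$. Then (\ref{prof}) holds up to Taylor remainders whose Fourier transforms are $O(\varrho^{M+1}\jp\eta^{-d-1})$. Indeed, the symbols are smooth at the points of expansion and polynomially bounded, and the profiles are Schwartz. Thus $\|\Res\tilde U\|_Y\le C\varrho^M$.

For general $N$, add the single-packet approximations with $M=2$. For each unordered pair $\lambda,\lambda'$ from different packets, add also $\varrho U_\lambda U_{\lambda'}w_{\lambda\lambda'}$, where
\[
i\big[L(k_\lambda+k_{\lambda'})-\omega_\lambda-\omega_{\lambda'}\big]w_{\lambda\lambda'}=2\chi^{(2)}(k_\lambda,k_{\lambda'})[g_\lambda,g_{\lambda'}].
\]
This cancels the cross terms of order one. After Taylor expansion, the residual is $O_Y(\varrho^2)$ plus finitely many terms of order $\varrho$. Each of these is a plane wave times a product of Schwartz profiles, two of which move with different velocities $c_l\ne c_{l'}$. The product is $O(\jp\tau^{-2})$ in $H^{d+1}$. Hence $\|\Res\tilde U\|_Y\le C(\varrho^2+\varrho\jp\tau^{-2})$.
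\end{proof}

\section{Reduction to two-wave interaction systems}\label{red}

For $\|R\|_Y\le1$, the error $R=U-\tilde U$ satisfies
\begin{equation}\label{err}
\partial_\tau R=-\frac i\varrho L(\varrho D)R+\mathcal BR+f,\qquad\mathcal B=2F^{(2)}(U_0,\cdot),
\end{equation}
where
\begin{equation}\label{f}
\|f\|_Y\le C(\varrho+\|R\|_Y)\|R\|_Y+\|\Res\tilde U\|_Y .
\end{equation}
The difficulty is that $\mathcal B$ has size one and acts for a time $1/\varrho$. For a bounded symbol $m(k,k')$ define $\Op_\lambda(m)$ by
\[
\widehat{\Op_\lambda(m)u}(\eta)=(2\pi)^{-d}\int m(\varrho\eta,\varrho\eta')\hat U_\lambda(\eta-\eta')\hat u(\eta')\,d\eta' .
\]
It is bounded on $Y$ by (\ref{alg}). In modal components, $\mathcal B=\sum_\lambda\Op_\lambda(B_\lambda)$.

\begin{lemma}[removable terms]\label{rem}
Let $\omega,\omega'$ be real measurable functions, and put $\xi=(k,\omega(k))$, $\xi'=(k',\omega'(k'))$, $\Delta=|\xi-\xi'-\xi_\lambda|$. If $|m|\le C\min(1,\Delta)$, there is a uniformly bounded operator $\mathcal N(\tau)$ on $Y$ such that
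\[
\Op_\lambda(m)=\varrho\,\partial_\tau\mathcal N+i\omega(\varrho D)\mathcal N-i\mathcal N\omega'(\varrho D)+O(\varrho).
\]
\end{lemma}

\begin{proof}
Let $\phi=\omega(k)-\omega'(k')-\omega_\lambda$. Write $m=m_1+m_2$, where $m_1$ is the restriction of $m$ to the set $|\phi|>|k-k'-k_\lambda|$. Then $|m_2|\le C|k-k'-k_\lambda|$, so $\Op_\lambda(m_2)=O(\varrho)$. The symbol $m_1/(i\phi)$ is bounded, and we take $\mathcal N=\Op_\lambda(m_1/(i\phi))$. It remains to note that $\varrho\partial_\tau\hat U_\lambda=-i\omega_\lambda\hat U_\lambda+O(\varrho)$ in $L^1$.
\end{proof}

A \emph{two-wave system} of the $l$-th packet has the form
\begin{equation}\label{two}
\begin{aligned}
\partial_\tau a+i\varrho^{-1}\Omega_1(\varrho D)a&=\tilde p(\varrho D)(A_+b),\\
\partial_\tau b+i\varrho^{-1}\Omega_2(\varrho D)b&=\tilde q(\varrho D)(A_-a),
\end{aligned}
\qquad A_\pm=A_{l,\pm}(x,\varrho\tau).
\end{equation}
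Here the $\Omega_i$ are real with bounded second derivatives, and $\tilde p,\tilde q$ are Lipschitz. We call the system \emph{$\kappa$-close} to a resonance $\xi\in\mathcal D_l$ if $(\nabla\Omega_1,\nabla\Omega_2,\tilde p,\tilde q)$ stays within $\kappa$ of $(v_1,v_2,p,q)$ on all of $\R^d$.

\begin{proposition}[reduction]\label{block}
Prescribe $\kappa(\xi)>0$ for each resonance $\xi$. There are finitely many resonances $\xi^\nu$ and, for small $\varrho$, linear maps
\[
\mathcal M(\tau):R\mapsto\mathbf R=(R_\infty,(a_\nu,b_\nu)_\nu),\qquad C^{-1}\|R\|_Y\le\|\mathbf R\|_Y\le C\|R\|_Y,
\]
with the following property. If $R$ solves (\ref{err}), then up to sources of size $C(\varrho\|R\|_Y+\|f\|_Y)$, the component $R_\infty$ solves the free equation and $(a_\nu,b_\nu)$ solves a two-wave system that is $\kappa(\xi^\nu)$-close to $\xi^\nu$.
\end{proposition}

\begin{proof}
Around $\xi\in\mathcal D_l$ take a small ball $O\subset\R^{d+1}$, with $2O$ disjoint from $S$. We require that $2O$ and $2O+\xi_l$ each meet $\Sigma$ in one smooth sheet, $\omega^{(2)}$ and $\omega^{(1)}$ respectively, and each meet only one of the sets in Condition~\ref{c3}(iv). Over $2O$ define
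\[
\Omega_1(k)=\omega^{(1)}(k+k_l)-\omega_l-c_l\cdot k,\qquad\Omega_2(k)=\omega^{(2)}(k)-c_l\cdot k .
\]
Define $\tilde p(k),\tilde q(k)$ as in (\ref{pq}), using the points of the two sheets over $k+k_l$ and $k$. If $O$ is small, cutting off the Taylor remainders extends these functions to a $\kappa(\xi)$-close system. This also extends $\omega^{(1)}$ and $\omega^{(2)}$.

Cover the $\mathcal D_l$ by finitely many such balls $O_\nu$. Choose $\vartheta_\nu\in C_0^\infty(O_\nu)$ so that those belonging to the $l$-th packet sum to $1$ near $\mathcal D_l$. Define $\mathcal JR=(R_\infty,(a_\nu,b_\nu)_\nu)$ by
\[
\hat a_\nu=\vartheta_\nu(\xi-\xi_l)\hat R(\xi),\qquad\hat b_\nu=\vartheta_\nu(\xi)\hat R(\xi),\qquad\hat R_\infty=\vartheta_\infty(\xi)\hat R(\xi),
\]
where $l=l(\nu)$ and $\vartheta_\infty=1-\sum_\nu[\vartheta_\nu+\vartheta_\nu(\cdot-\xi_l)]$. The norms of $R$ and $\mathcal JR$ are equivalent. Also $\mathcal JL=\mathbf L\mathcal J$, where $\mathbf L$ acts as $L$, $\omega^{(1)}$ and $\omega^{(2)}$ on the respective components.

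Let $\mathcal V$ be the block operator that vanishes on $R_\infty$ and maps $(a_\nu,b_\nu)$ to
\[
\big(\tilde p(\varrho D-k_l)(U_{l,+}b_\nu),\ \tilde q(\varrho D)(U_{l,-}a_\nu)\big).
\]
We check that every symbol in $\mathcal J\mathcal B-\mathcal V\mathcal J$ satisfies Lemma~\ref{rem}. The symbols are bounded, so only small $\Delta$ matters. By Condition~\ref{c3}(ii) and compactness, if $\xi,\xi'\in\Sigma$ and $\Delta$ is small, then $\xi$ is close to $\mathcal D_l+\xi_l$ for $\lambda=(l,+)$, and close to $\mathcal D_l$ for $\lambda=(l,-)$.

The symbols in the row of $R_\infty$ therefore vanish for small $\Delta$. By Condition~\ref{c3}(iv), so do those in the row of $a_\nu$, unless $\lambda=(l(\nu),+)$. For that $\lambda$ the symbol is
\[
\big[\vartheta_\nu(\xi-\xi_l)-\vartheta_\nu(\xi')\big]B_{l,+}(\xi,\xi')+\vartheta_\nu(\xi')\big[B_{l,+}(\xi,\xi')-\tilde p(k-k_l)\big].
\]
If $\Delta$ is small and this is nonzero, then $\xi$ and $\xi'$ lie on the two smooth sheets, and both brackets are $O(\Delta)$. The row of $b_\nu$ is treated in the same way.

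Thus $\mathcal J\mathcal B=\mathcal V\mathcal J+\varrho\partial_\tau\mathcal N+i\mathbf L\mathcal N-i\mathcal NL+O(\varrho)$ with $\mathcal N$ bounded. Put $\mathbf R=\mathcal JR-\varrho\mathcal NR$. From (\ref{err}),
\[
(\partial_\tau+i\varrho^{-1}\mathbf L)\mathbf R=\mathcal V\mathcal JR+\mathcal Jf-\varrho\mathcal N(\mathcal BR+f)+O(\varrho)R
=\mathcal V\mathbf R+O(\varrho\|R\|_Y+\|f\|_Y).
\]
Finally, multiply $a_\nu$ by $e^{-i(k_l\cdot x-\omega_l\tau)/\varrho}$ and pass, in each block, to the frame moving with velocity $c_l$. This gives (\ref{two}).
\end{proof}

\section{Estimates for the interaction systems}

For $\sigma\ge0$ we say that $(H_\sigma)$ \emph{holds on} $[0,T_0]$ if there is no eigenvalue with $\re z\ge\sigma$ at any time $T\in[0,T_0]$. We show that then two-wave systems grow no faster than $e^{\sigma\tau}$, with a constant independent of $\varrho$.

\subsection{One-dimensional problems}

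By \emph{data} we mean a point $(\mu_1,\mu_2,P_1,P_2)$ of $(0,\infty)\times(-\infty,0)\times\mathcal S(\R)^2$, as in (\ref{BS}).

\begin{lemma}[uniform resolvent bound]\label{res}
Let $\mathcal K$ be a compact set of data with no eigenvalue in $\re z\ge\sigma$. Then for all data in a neighborhood of $\mathcal K$,
\[
\|u\|_{L^\infty}\le C\|(I-G_zP)u\|_{L^\infty},\qquad\re z\ge\sigma .
\]
\end{lemma}

\begin{proof}
The maps $G_z:L^1\to L^\infty$ are uniformly bounded. The kernel of $G_1P_1G_2P_2$ is
\[
\frac{P_2(y'')}{\mu_1|\mu_2|}\int_{-\infty}^{\min(y,y'')}e^{-z(y-y')/\mu_1-z(y''-y')/|\mu_2|}P_1(y')\,dy' .
\]
An integration by parts bounds it by $C|P_2(y'')|/|z|$. The other product is similar, so $\|(G_zP)^2\|_{L^\infty\to L^\infty}\le C/|z|$.

Suppose the lemma fails. Then there are data converging to a point of $\mathcal K$, numbers $z_n$, and functions with $\|u_n\|_\infty=1$ such that $u_n-G_{z_n}P^{(n)}u_n\to0$. By the bound above, the $z_n$ are bounded. The functions $G_{z_n}P^{(n)}u_n$ are then uniformly Lipschitz. Along a subsequence, $z_n\to z$ and $u_n\to u$ locally uniformly, so $P^{(n)}u_n\to Pu$ in $L^1$. Hence $u=G_zPu$ and $1\le C\|Pu\|_{L^1}$. This makes $z$ an eigenvalue, a contradiction.
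\end{proof}

The restriction of $A_\lambda(\cdot,T)$ to a line depends continuously on $(e,x_\perp,T)$. It tends to zero in $\mathcal S(\R)$ as $|x_\perp|\to\infty$, uniformly in $e$ and $T$. The backscattering resonances form a compact set. So the data in Definition~\ref{rate} have compact closure, and the added points have $P=0$ and no eigenvalues. It follows that $\Gamma<\infty$, and that
\begin{equation}\label{open}
\Gamma(0)<\sigma\quad\Longrightarrow\quad(H_\sigma)\text{ holds on some }[0,T_0],\ T_0>0 .
\end{equation}

\subsection{Transport systems}

On an interval $[\tau',\tau'']\subset[0,T_0/\varrho]$ we use the norms
\begin{align*}
\|u\|_Z&=\|u\|_{L^\infty_\tau L^2_x}+\|\jp x^{-1}u\|_{L^2_{\tau,x}},\\
\|f\|_{Z'}&=\inf_{f=f^1+f^2}\big(\|f^1\|_{L^1_\tau L^2_x}+\|\jp xf^2\|_{L^2_{\tau,x}}\big).
\end{align*}

\begin{lemma}[transport estimate]\label{trans}
Let $(H_\sigma)$ hold on $[0,T_0]$. For each resonance $\xi$ there are $\kappa(\xi),C>0$ with the following property. Let the constants $(v_1',v_2',p',q')$ be within $\kappa(\xi)$ of $(v_1,v_2,p,q)$, and let $E_1,E_2$ be any real numbers. Then the solutions $u=(a,b)$ of
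\begin{equation}\label{model}
\begin{aligned}
(\partial_\tau+\sigma+iE_1+v_1'\cdot\nabla)a&=p'A_+b+f_1,\\
(\partial_\tau+\sigma+iE_2+v_2'\cdot\nabla)b&=q'A_-a+f_2
\end{aligned}
\end{equation}
satisfy
\begin{equation}\label{Z}
\|u\|_Z\le C\big(\|u(\tau')\|_{L^2}+\|f\|_{Z'}\big).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: no backscattering.} Since $v_1,v_2\ne0$, there is a unit vector $e$ with $e\cdot v_i'\ge c>0$ for small $\kappa(\xi)$. Let $w=\exp(-K_0\arctan(e\cdot x))$. In $\frac d{d\tau}\int w|u|^2$, transport contributes at most $-cK_0\int w\jp{e\cdot x}^{-2}|u|^2$. The coupling contributes at most $C\int w\jp{e\cdot x}^{-2}|u|^2$. For large $K_0$ we obtain
\begin{equation}\label{en}
\|u\|_Z^2\le C\Big(\|u(\tau')\|_{L^2}^2+\iint|f||u|\Big),
\end{equation}
which implies (\ref{Z}). The same computation proves (\ref{en}) and (\ref{Z}) for one uncoupled equation with nonzero velocity. We call this the \emph{free estimate}.

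\emph{Step 2: a line with frozen envelope.} Let $\xi$ be backscattering. Let $\mathcal K$ be the closure of the set of its data, over all lines and all $T\in[0,T_0]$. Consider (\ref{model}) in one dimension, with velocities $\mu_1,\mu_2$ and time-independent potentials $P_1,P_2$ from the neighborhood in Lemma~\ref{res}. As $\mu_1\ne\mu_2$, multiplication of $u$ by a plane wave in $(y,\tau)$ removes $E_1$ and $E_2$.

Write $u=u^0+u^1$, where $u^0$ solves the uncoupled system with the given data and source. The free estimate controls $u^0$. The function $u^1$ has zero data and source $g=Pu^0$, which we extend by zero for $\tau>\tau''$. For large $\re z$ its Laplace transform is
\[
\tilde u^1(z)=(I-G_{z+\sigma}P)^{-1}G_{z+\sigma}\,\tilde g(z).
\]
By Lemma~\ref{res} and the method of continuity, the inverse exists on $L^\infty$ for all $\re z>0$, and it is holomorphic and uniformly bounded there. Therefore
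\[
\|\jp y^{-1}\tilde u^1(z)\|_{L^2}\le C\|\tilde g(z)\|_{L^1}\le C\|\jp y\tilde g(z)\|_{L^2},\qquad\re z>0 .
\]
The Paley--Wiener theorem gives $\|\jp y^{-1}u^1\|_{L^2_{\tau,y}}\le C\|\jp yg\|_{L^2_{\tau,y}}\le C\|u^0\|_Z$. Now $Pu$ is controlled in $Z'$, and the free estimate yields (\ref{Z}) in one dimension.

\emph{Step 3: the moving envelope.} Put $e=(v_1'-v_2')/|v_1'-v_2'|$. Then $v_i'=\mu_ie+v_\perp$ with the same $v_\perp\perp e$ for $i=1,2$. In the coordinates $x=ye+x_\perp+v_\perp\tau$, system (\ref{model}) is a family of one-dimensional systems indexed by $x_\perp$. Their potentials are
\[
P_1=p'A_{l,+}(ye+x_\perp+v_\perp\tau,\varrho\tau),\qquad P_2=q'A_{l,-}(ye+x_\perp+v_\perp\tau,\varrho\tau).
\]
For small $\kappa(\xi)$, the data at each fixed $\tau$ lie in the neighborhood of Step 2. Moreover,
\[
\int_0^{T_0/\varrho}\sup_y\jp y^2|\partial_\tau P_i|\,d\tau
\le C\int_0^{T_0/\varrho}\big(\varrho+|v_\perp|\jp{x_\perp+v_\perp\tau}^{-2}\big)d\tau\le C(T_0+\pi).
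\]
So the time interval splits into a bounded number of pieces, on each of which $\jp y^2P_i$ varies by less than a prescribed small constant. On each piece we freeze the potentials and absorb the difference using Step 2. This proves (\ref{Z}) on every line, uniformly in $x_\perp$. Square and integrate in $x_\perp$, using Minkowski's inequality and $\jp y\le\jp x$.
\end{proof}

\subsection{Dispersive systems}

Over a bounded range of $\eta$, the dispersion in (\ref{two}) differs from transport by $O(\varrho)$. We use this by cutting the $\eta$-space into windows of a large fixed size.

\begin{proposition}[growth bound]\label{grow}
Let $(H_\sigma)$ hold on $[0,T_0]$. Every solution of a two-wave system that is $\kappa(\xi)$-close to a resonance $\xi$ satisfies
\[
\|u(\tau)\|_Y\le Ce^{\sigma(\tau-\tau')}\|u(\tau')\|_Y,\qquad0\le\tau'\le\tau\le T_0/\varrho,
\]
with $C$ independent of $\varrho$.
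\end{proposition}

\begin{proof}
Replace $u$ by $e^{-\sigma(\tau-\tau')}u$. Take $\psi\in C_0^\infty((-1,1)^d)$ with $\sum_{j\in\mathbb Z^d}\psi(\cdot-j)=1$. For $K\ge1$ put $\psi_j=\psi(D/K-j)$ and $u_j=\psi_ju$. The norm $\sum_j\|u_j\|_{L^2}$ is equivalent to $\|u\|_Y$, with constants depending on $K$.

On the support of $\psi_j$, Taylor's formula at $\eta=Kj$ gives
\[
\varrho^{-1}\Omega_i(\varrho\eta)=E_{ij}+v_{ij}\cdot\eta+O(\varrho K^2),\qquad(\tilde p,\tilde q)(\varrho\eta)=(p_j,q_j)+O(\varrho K).
\]
Hence $u_j$ solves a system (\ref{model}) covered by Lemma~\ref{trans}. Its source is
\[
\big(p_j[\psi_j,A_+]b,\ q_j[\psi_j,A_-]a\big)+f_j,\qquad\sum_j\|f_j\|_{L^2}\le C_K\varrho\|u\|_Y .
\]
We claim that for $A=A_\pm$, with $C$ independent of $K$,
\begin{equation}\label{comm}
\|\jp x[\psi_j,A]u_{j'}\|_{L^2}\le CK^{-1}\jp{j-j'}^{-d-1}\|\jp x^{-1}u_{j'}\|_{L^2}.
\end{equation}
For $|j-j'|_\infty\le2$ we use
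\[
|A(x)-A(x')|\le C|x-x'|\jp{x-x'}^2\jp x^{-1}\jp{x'}^{-1}.
\]
The kernel of $\psi_j$ has modulus $K^d|\check\psi(K(x-x'))|$, so Young's inequality gives the factor $C/K$. For $|j-j'|_\infty\ge3$ the commutator term is $\psi_j(A'u_{j'})$, where $A'$ is a smooth truncation of $A$ to frequencies at least $cK|j-j'|$. We have $|A'|\le C(K|j-j'|)^{-d-1}\jp x^{-2}$, and $\psi_j$ is uniformly bounded on $L^2(\jp x^2dx)$. This proves (\ref{comm}).

Summing (\ref{Z}) over $j$ gives
\[
\sum_j\|u_j\|_Z\le C\sum_j\|u_j(\tau')\|_{L^2}+\frac CK\sum_j\|u_j\|_Z+C_K\varrho\int_{\tau'}^{\tau''}\|u\|_Y\,d\tau .
\]
The left side is finite by Duhamel's formula. Fix $K\ge2C$ and absorb the middle term. Gronwall's inequality finishes the proof, since $\varrho(\tau''-\tau')\le T_0$.
\end{proof}

\section{Preservation and breakdown}

\subsection{Preservation}

\begin{proof}[Proof of Theorem~\ref{long}]
Hypothesis $(H_0)$ holds on $[0,T_0]$. In case (b) this is assumed, and in case (a) it follows from (\ref{open}) for some $T_0>0$. Take $\tilde U$ from Lemma~\ref{app}, and put
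\[
\delta_1=\|R(0)\|_Y+\int_0^{T_0/\varrho}\|\Res\tilde U\|_Y\,d\tau .
\]
Propositions \ref{block} and \ref{grow}, Duhamel's formula and (\ref{f}) give, while $\|R\|_Y\le1$,
\begin{equation}\label{boot}
\|R(\tau)\|_Y\le C_1\delta_1+C_1\int_0^\tau(\varrho+\|R\|_Y)\|R\|_Y\,d\tau' .
\end{equation}
Let $C_2=3C_1e^{C_1T_0}$ and suppose $C_2\delta_1\le1$. As long as $\|R\|_Y\le C_2\delta_1$ and
\[
\tau\le\min\{T_0/\varrho,\ (C_1C_2\delta_1)^{-1}\},
\]
Gronwall's inequality gives $\|R\|_Y\le\frac e3C_2\delta_1$. So the bound holds on this whole interval.

In case (a) we have $\delta_1\le C\delta$ and $\varrho\le\delta$, which gives the claim. In case (b) take $M=3$ and $h_\varrho=\tilde U(0)$. Then $\delta_1=o(\varrho)$, and the minimum above is $T_0/\varrho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{small}]
It suffices to prove (\ref{boot}). Cover $\bigcup\mathcal D_l^*$ by small balls $O_\nu$ centered on it, with a partition of unity $\vartheta_\nu$ near that set. Let $I_\nu$ be the set of $l$ for which $\mathcal D_l^*$ contains the center of $O_\nu$. We choose the balls so small that $2O_\nu$ meets no other $\mathcal D_l^*$ and contains a single smooth sheet. We also require that this sheet extend to a function $\omega_\nu$ with bounded second derivatives and $|\nabla\omega_\nu-c_l|\ge c>0$ for $l\in I_\nu$.

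Put $\hat u_\nu=\vartheta_\nu\hat R$, and let $R_\infty$ be the remainder. Insert the partition on both sides of $\mathcal B$. In the term from $O_{\nu'}$ to $O_\nu$, replace $B_\lambda$ by its value at $k'=k-k_\lambda$. As in Proposition~\ref{block}, Lemma~\ref{rem} removes the difference, all terms involving $R_\infty$, and all terms with $l\notin I_\nu\cap I_{\nu'}$. After a near-identity change of unknowns, and up to sources $O(\varrho\|R\|_Y+\|f\|_Y)$, the component $R_\infty$ is free and
\[
\partial_\tau u_\nu+\frac i\varrho\omega_\nu(\varrho D)u_\nu=\sum_{\nu'}\ \sum_{\lambda:\,l\in I_\nu\cap I_{\nu'}}m_{\nu\nu'\lambda}(\varrho D)(U_\lambda u_{\nu'}),
\]
with bounded Lipschitz multipliers $m_{\nu\nu'\lambda}$.

Use the windows $\psi_j$ with $K=1$. Measure $\psi_ju_\nu$ in the sum, over $l\in I_\nu$, of the norms $Z$ with weights $\jp{x-c_l\tau}^{-1}$. The free estimate (\ref{en}) holds in each of these frames, and hence for the sum. On a short interval $[0,T_0]$, the truncation used for (\ref{comm}) gives
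\[
\|\jp{x-c_l\tau}\psi_j(U_\lambda\psi_{j'}u)\|_{L^2}\le C\theta\,\jp{j-j'-k_\lambda/\varrho}^{-d-1}\|\jp{x-c_l\tau}^{-1}\psi_{j'}u\|_{L^2}.
\]
For small $\theta$, the coupling is absorbed after summation over $j$ and $\nu$. As in Proposition~\ref{grow}, the propagator is then bounded on $Y$ for $\tau\le T_0/\varrho$, and (\ref{boot}) follows.
\end{proof}

\subsection{Breakdown}

\begin{proof}[Proof of Theorem~\ref{break}]
Choose an eigenvalue $z$ at $T=0$, with $\gamma=\re z$, and a number $\sigma>\Gamma$. We take both so close to $\Gamma$ that
\begin{equation}\label{gap}
\sigma<2\gamma,\qquad\frac{s(\sigma-\gamma)}\gamma<\min\Big\{\frac13,\ M-s\Big\}.
\end{equation}
By (\ref{open}), Proposition~\ref{grow} applies with this $\sigma$ on $[0,\tau_1]$ for small $\varrho$.

Let $z$ belong to the resonance $\xi^\circ=(k^\circ,\omega^\circ)\in\mathcal D_l$ and the line $x_\perp^\circ+\R e$. By (\ref{BS}) and $\gamma>0$, its eigenfunction $(a,b)$ is Schwartz, and $b\ne0$. In Proposition~\ref{block} choose the partition so that one function $\vartheta_\nu$ equals $1$ near $\xi^\circ$ and the others vanish there.

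Take a Schwartz function $\varphi$ on $e^\perp$ with $\varphi(0)=1$, and put $\ell=\varrho^{1/3}$. Let $\Phi$ have the $\nu$-th block
\[
e^{z\tau}\,e^{i(k^\circ\cdot x-\Omega_2(k^\circ)\tau)/\varrho}\,\varphi\Big(\frac{x_\perp-x_\perp^\circ}\ell\Big)\,\big(a(y),b(y)\big),
\]
and let its other components be zero. For $d=1$ the factor $\varphi$ is absent. We have $\|\Phi\|_Y\le Ce^{\gamma\tau}$, and the sup norm of its $b$-component is at least $ce^{\gamma\tau}$.

Note that $\Omega_1(k^\circ)=\Omega_2(k^\circ)$, and that $v_1,v_2$ are parallel to $e$. The residual of $\Phi$ in (\ref{two}) therefore comes from three replacements, whose costs in $Y$, relative to $e^{\gamma\tau}$, are as follows.
\begin{itemize}
\item Linearizing $\Omega_i$ and freezing $\tilde p,\tilde q$ at $k^\circ$ costs $O(\varrho\ell^{-2})$.
\item Freezing the envelopes at $T=0$ costs $O(\varrho\tau)$.
\item Freezing them at $x_\perp^\circ$ costs $O(\ell)$. Indeed, the difference is $x_\perp-x_\perp^\circ$ times an average of dilates of $\nabla A_\pm$, and dilations preserve the $L^1$ norm of the Fourier transform, so (\ref{alg}) applies.
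\end{itemize}
In total the residual is $O(\varrho^{1/3}e^{\gamma\tau})$ on $[0,\tau_1]$.

Take $h=\tilde U(0)+\varrho^sR^\circ$, where
\[
R^\circ=e^{ik^\circ\cdot x/\varrho}\varphi\Big(\frac{x_\perp-x_\perp^\circ}\ell\Big)\big[a(y)e^{ik_l\cdot x/\varrho}g(\xi^\circ+\xi_l)+b(y)g(\xi^\circ)\big].
\]
We normalize $(a,b)$, independently of $\varrho$, so that $\|R^\circ\|_Y\le1$. Then $\mathcal M(0)R^\circ=\Phi(0)+O_Y(\varrho/\ell)$.

Put $\mathbf E=\mathbf R-\varrho^s\Phi$ and $m(\tau)=\varrho^se^{\gamma\tau}$. While $\|\mathbf E\|_Y\le m$ and $m$ is small, we have $\|R\|_Y\le Cm\le1$. Propositions \ref{block} and \ref{grow} then give
\begin{align*}
\|\mathbf E(\tau)\|_Y&\le Ce^{\sigma\tau}(\varrho^{s+1/3}+\varrho^M)+C\int_0^\tau e^{\sigma(\tau-\tau')}(\varrho^{1/3}m+m^2)\,d\tau'\\
&\le Cm(\tau)\big[e^{(\sigma-\gamma)\tau}(\varrho^{1/3}+\varrho^{M-s})+m(\tau)\big].
\end{align*}
Since $m\le1$ forces $\tau\le(s/\gamma)\log(1/\varrho)\le\tau_1$, inequalities (\ref{gap}) show that the first term in the bracket is $o(1)$.

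By continuity, the solution therefore exists until $m$ reaches a small constant $c_1$ independent of $\varrho$. At that time $\|\mathbf E\|_Y\le c_1(o(1)+Cc_1)$. If $c_1$ is small enough, the component $b_\nu$ of $\mathbf R$ has sup norm at least $cc_1/2$. Hence $\|\vartheta_\nu\hat R\|_{L^1}$ is bounded below independently of $\varrho$. The support of $\vartheta_\nu$ misses $\mathcal O_\alpha$ for small $\alpha$, and $\|\vartheta_\nu\widehat{\tilde U}\|_{L^1}=O(\varrho)$. The theorem follows.
\end{proof}

\begin{remark}[real solutions]
If the system and $\tilde U$ are real, then $h$ can be taken real. The conjugate of $R^\circ$ is the datum of the same construction for the resonance $-\xi^\circ-\xi_l$ and the eigenvalue $\bar z$. This resonance differs from $\xi^\circ$ because $v_1\ne v_2$. We can therefore give it its own block and apply the proof to half the sum of the two data.
\end{remark}

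\end{document}
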